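\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cCbar}{\overline{\mathcal C}}
\newcommand{\Gbar}{\bar{G}}
\newcommand{\dd}{{\mathbf d}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}

\title{Isometries of Convolutional Codes via Average Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
Gluesing-Luerssen proved in 2009 that an isometry between convolutional codes
can only permute the coordinates and multiply them by monomials.
We give a short, self-contained proof.
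It consists of one identity: the number of times a column occurs in a generator
matrix, up to monomial factors, is the difference of two average codeword weights.
The proof needs no induction and no sliding generator matrices.
It does not invoke MacWilliams' theorem for block codes, which it contains as a
special case.
The argument also carries over to codes in several variables.

\section{Introduction and Basic Notions}\label{S-Intro}

By MacWilliams' Equivalence Theorem~\cite{MacW62}, a linear map between block
codes that preserves the Hamming weight acts by permuting and rescaling
coordinates.
Bogart, Goldberg and Gordon~\cite{BGG78} gave an elementary proof using the
incidences between points and hyperplanes of a finite projective space, and Ward
and Wood~\cite{WaWo96} gave a proof using characters.
A recent treatment by double counting is due to Xu, Kan and Han~\cite{XKH25}.

The counterpart for convolutional codes is the main result of
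Gluesing-Luerssen~\cite[Thm.~4.1]{GL09}.
There the rescaling factors are monomials $\alpha z^s$.
Her proof first removes powers of~$z$ from the columns of the two generator
matrices.
It then forms their sliding generator matrices and applies MacWilliams' theorem
to these.
An inspection of the columns of the sliding matrices matches the polynomial
columns of top degree, and the remaining ones are treated by induction on the
degree.
We know of no other proof.
Gorla and Salizzoni~\cite{GoSa22}, who apply the theorem to generalized column
distances, point out its dependence on the block code case
\cite[Rem.~2.12]{GoSa22}.
Ferrer, Gary and Hern\'andez~\cite{FGH15} obtain a related description of
isometries between function spaces, under an additional controllability
hypothesis.

In Section~\ref{S-Main} we prove the theorem by reading off the columns directly
from the weights.
We select one output symbol, and compare the average weight of the codewords in
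which it equals~$1$ with that of the codewords in which it equals~$0$.
A translation of the messages cancels every symbol that is not proportional to
the selected one, and what is left is the multiplicity of a column.
The block code theorem, the sliding matrices and the induction all disappear.
The only fact we use is that a linear form vanishing on the kernel of another is
a scalar multiple of it.
Section~\ref{S-Gen}, which is not needed for the main proof, treats several
variables and infinite fields.

Two ideas are borrowed.
Removing powers of~$z$ from the columns, and then looking only at messages of
bounded degree, is taken from~\cite{GL09}.
Recovering column multiplicities from sums of weights over hyperplanes is
classical for block codes, see \cite{BGG78} and \cite[Thm.~2.1]{XKH25}, and for
constant matrices our identity is a variant of that method.
What we add is a choice of messages and of a time instant for which one such
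count isolates any given polynomial column, whatever its degree.

We now fix notation.
Let~$\F$ be a finite field.
If~$p$ is a polynomial or a polynomial vector, then $p_t$ is its coefficient
of~$z^t$, with $p_t=0$ for $t<0$.
The {\sl weight\/} $\wt(v)$ of $v\in\F[z]^n$ is the total number of nonzero
coefficients of its entries.
Messages $u\in\F[z]^k$ are rows.
A {\sl position\/} of a matrix $G\in\F[z]^{k\times n}$ is a pair $(h,t)$, where
$h$ is one of the $n$ columns of~$G$ and $t\in\N_0$; repeated columns are counted
separately.
The output symbol at this position is the $\F$-linear form
\begin{equation}\label{e-symbol}
   u\longmapsto (uh)_t=\sum_{i\geq0}u_ih_{t-i},
\end{equation}
and
\begin{equation}\label{e-weight}
   \wt(uG)=\#\{\text{positions }(h,t)\text{ of }G\mid (uh)_t\neq0\}.
\end{equation}
A {\sl convolutional code\/} is a module $\im G=\{uG\mid u\in\F[z]^k\}$.
In~\cite{GL09} the matrix~$G$ generating a code is required to be basic, but we
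will not need this.

\begin{defi}[see \cite{GL09}]
An {\sl isometry\/} between codes $\cC,\,\cCbar\subseteq\F[z]^n$ is an
$\F[z]$-isomorphism that preserves weights.
A square matrix is {\sl $z$-monomial\/} if each row and each column has exactly
one nonzero entry, and these entries are of the form $\alpha z^s$ with
$\alpha\in\F^*$ and $s\in\Z$.
Matrices $G,\,\Gbar$ (respectively, codes $\cC,\,\cCbar$) are
{\sl $z$-monomially equivalent\/} if $\Gbar=GM$ (respectively, $\cCbar=\cC M$)
for some $z$-monomial matrix~$M$.
\end{defi}

\section{The Equivalence Theorem for Convolutional Codes}\label{S-Main}

Here is the theorem, in the full generality of \cite[Thm.~4.1]{GL09}.

\begin{theo}\label{T-Main}
Suppose that $G,\,\Gbar\in\F[z]^{k\times n}$, of arbitrary rank, satisfy
$\wt(uG)=\wt(u\Gbar)$ for every $u\in\F[z]^k$.
Then $G$ and~$\Gbar$ are $z$-monomially equivalent.
Consequently, two codes in $\F[z]^n$ are isometric if and only if they are
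$z$-monomially equivalent.
\end{theo}

\begin{proof}
Dividing a column by a power of~$z$ affects neither the hypothesis nor the
conclusion, so we may assume that every nonzero column of~$G$ and~$\Gbar$ has a
nonzero constant term.
Let $d\in\N_0$ bound the degrees of all entries, fix a nonzero column~$g$ of
either matrix, and put
\[
   U=\{u\in\F[z]^k\mid \deg u\leq 2d\},\qquad
   U_a=\{u\in U\mid (ug)_d=a\}\quad(a=0,1).
\]
Since $g_0\neq0$, the set~$U_1$ is nonempty.
We claim that
\begin{equation}\label{e-count}
   \sum_{u\in U_1}\wt(uG)-\sum_{u\in U_0}\wt(uG)
   \;=\;|U_1|\cdot\#\{\text{columns of $G$ in }\F^*g\},
\end{equation}
and likewise for~$\Gbar$.
The left side is the same for both matrices.
So the claim, applied to every~$g$, pairs off the nonzero columns of~$G$
and~$\Gbar$ up to factors in~$\F^*$.
The zero columns are then equal in number, and the equivalence follows.

To prove \eqref{e-count}, expand its left side by \eqref{e-weight} and consider
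one position $(h,t)$ at a time.
\begin{itemize}
\item[(i)] If $h\in\F^*g$ and $t=d$, then $(uh)_t$ is nonzero throughout~$U_1$
      and zero throughout~$U_0$.
      The position contributes~$|U_1|$.
\item[(ii)] If $(wh)_t=0$ for some $w\in U_1$, then $u\mapsto u+w$ is a bijection
      $U_0\to U_1$ that leaves $(uh)_t$ unchanged.
      The position contributes~$0$.
\end{itemize}
It remains to see that (i) holds whenever (ii) fails.
If (ii) fails, then on~$U$ the equation $(uh)_t=0$ forces $(ug)_d=0$, for
otherwise a scalar multiple of~$u$ would serve as~$w$.
Hence $(ug)_d=\alpha(uh)_t$ on~$U$ for some $\alpha\in\F$.
By \eqref{e-symbol} this means
\begin{equation}\label{e-coeff}
   g_{d-i}=\alpha h_{t-i}\quad\text{for }0\leq i\leq 2d.
\end{equation}
Taking $i=d$ gives $\alpha h_{t-d}=g_0\neq0$, so $\alpha\neq0$, $h\neq0$ and
$d\leq t\leq2d$.
We may therefore take $i=t$, which gives $g_{d-t}=\alpha h_0\neq0$.
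Thus $t=d$, and \eqref{e-coeff} says $g=\alpha h$.
This is~(i), and \eqref{e-count} is proved.

For the statement on codes, let $\varphi:\im G\to\cCbar$ be an isometry and let
the rows of~$\Gbar$ be the images of the rows of~$G$.
Then $\varphi(uG)=u\Gbar$ for all~$u$, so $\Gbar=GM$ for a $z$-monomial~$M$, and
$\varphi(v)=vM$.
Conversely, multiplication by a $z$-monomial matrix is $\F[z]$-linear, injective
and weight-preserving.
\end{proof}

As $|U_0|=|U_1|$, identity \eqref{e-count} expresses the multiplicity of~$g$ as
the average weight over~$U_1$ minus the average weight over~$U_0$.
For $d=0$ the proof is a proof of MacWilliams' theorem for block codes.
The next example shows why the messages are allowed to be longer than the
columns.

\begin{exa}\label{E-small}
Let $\F=\F_2$, $G=(1,\,1+z)$, $d=1$ and $g=1$.
Then $(ug)_d=u_1$, and the weights are as follows.
\[
\begin{array}{c|cccc|cccc}
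   &\multicolumn{4}{c|}{U_0}&\multicolumn{4}{c}{U_1}\\
   u&0&1&z^2&1+z^2&z&1+z&z+z^2&1+z+z^2\\ \hline
   \wt(uG)&0&3&3&6&3&4&4&5
\end{array}
\]
The averages are $3$ and~$4$, and their difference counts the one column equal
to~$g$.
Messages of degree at most~$1$ alone would give the difference~$2$.
On those messages the symbol $(u(1+z))_2=u_1+u_2$ cannot be told apart from~$u_1$.
\end{exa}

Gluesing-Luerssen observes after her proof that only messages of degree at most
that of the matrices have to be tested.
This refinement also follows from the count above.

\begin{rem}\label{R-short}
Let the entries of $G$ and~$\Gbar$ have degree at most~$\nu$, and assume
$\wt(uG)=\wt(u\Gbar)$ only for $\deg u\leq\nu$.
Normalize the columns as before.
Then delete pairs of columns, one from each matrix, that agree up to a factor
in~$\F^*$, until no such pair is left.
The assumption is preserved.
Suppose that a nonzero column survives, and let $g$ be one of largest degree
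$d\leq\nu$ in the two remaining matrices.
Repeat the proof of \eqref{e-count} with $U=\{u\mid\deg u\leq d\}$.
Now \eqref{e-coeff} is available for $0\leq i\leq d$.
The case $i=d$ gives $t\geq d$ as before, while $i=0$ gives
$\alpha h_t=g_d\neq0$ and so $t\leq d$.
Hence \eqref{e-count} holds, and both remaining matrices have a column
in~$\F^*g$, a contradiction.
So $G$ and~$\Gbar$ are $z$-monomially equivalent.

For $\nu\geq1$ this bound cannot be lowered.
The inequivalent matrices $(1+z^{\nu},\,1,\,0)$ and $(1,\,1,\,1)$ both give the
weight $3\wt(u)$ whenever $\deg u<\nu$.
\end{rem}

\section{Several Variables and Infinite Fields}\label{S-Gen}

Multidimensional convolutional codes are submodules of $\F[z_1,\ldots,z_m]^n$,
and the weight again counts nonzero coefficients.
A column such as $z_1+z_2$ cannot be given a constant term by dividing by a
monomial.
This does no harm, because the last step in the proof of \eqref{e-count} can be
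carried out for each variable separately.

\begin{theo}\label{T-multi}
Suppose that $G,\,\Gbar\in\F[z_1,\ldots,z_m]^{k\times n}$ satisfy
$\wt(uG)=\wt(u\Gbar)$ for every $u\in\F[z_1,\ldots,z_m]^k$.
Then $\Gbar$ arises from~$G$ by permuting the columns and multiplying them by
factors $\alpha z_1^{s_1}\cdots z_m^{s_m}$ with $\alpha\in\F^*$ and
$s_1,\ldots,s_m\in\Z$.
\end{theo}

\begin{proof}
Index coefficients by exponents in~$\Z^m$.
Divide each nonzero column by the largest monomial dividing it.
Then, for every~$l$, each nonzero column has a nonzero coefficient at some
exponent~$e$ with $e_l=0$.
Let $d$ bound all partial degrees and put $\dd=(d,\ldots,d)$.
Let $U$ consist of the messages with all partial degrees at most~$2d$, and for a
nonzero column~$g$ put $U_a=\{u\in U\mid (ug)_{\dd}=a\}$.
Since $g\neq0$, the set $U_1$ is nonempty.
The proof of Theorem~\ref{T-Main} applies unchanged, provided that the relations
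\[
   g_{\dd-i}=\alpha h_{t-i}\quad\text{for all }i\in\{0,\ldots,2d\}^m
\]
imply $t=\dd$.
Given~$l$, choose $e$ with $g_e\neq0$ and $e_l=0$.
Taking $i=\dd-e$ gives $\alpha h_{t-\dd+e}\neq0$, so $\alpha\neq0$, $h\neq0$ and
$d\leq t_l\leq2d$.
This holds for all~$l$.
Given~$l$ again, choose $e$ with $h_e\neq0$ and $e_l=0$.
We may now take $i=t-e$, which gives $g_{\dd-t+e}\neq0$ and hence $t_l\leq d$.
Thus $t=\dd$.
\end{proof}

Finally, the finiteness of~$\F$ was used only to form the sums in
\eqref{e-count}.
Over an infinite field, the standard device of choosing vectors in general
position replaces each sum by a single message.
For block codes over infinite rings see Schneider and Zumbr\"agel~\cite{SZ17}.

\begin{rem}\label{R-infinite}
Theorems~\ref{T-Main} and~\ref{T-multi} also hold when $\F$ is infinite.
Keep the notation of their proofs, and consider the finitely many positions
of~$G$ and~$\Gbar$ whose output symbol is a nonzero form on~$U$.
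Each is of type (i) or~(ii).
In case~(ii) the form is nonzero already on~$U_0$, because it vanishes at~$w$
and $U=U_0+\F w$.
A vector space over an infinite field is not a finite union of proper subspaces.
So there is $u\in U$ at which none of these forms vanishes, and $u'\in U_0$ at
which exactly those of type~(i) vanish.
Then $\wt(uG)-\wt(u'G)$ is the number of columns of~$G$ in~$\F^*g$, and likewise
for~$\Gbar$.
This takes the place of \eqref{e-count}.
\end{rem}

\end{document}
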